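\documentclass[a4paper, 12pt, oneside, reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title[A short proof of stability for Iwahori-Hecke algebras]
{A short proof of homological stability for Iwahori-Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hepworth's homological stability theorem for the
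Iwahori-Hecke algebras of type $A_{n-1}$, with the same range and over any
commutative ring. In place of the complex of injective words we use a
deformation of the chain complex of a simplex, which has an explicit
contraction. The proof also shows that the stabilisation maps in homology are
split injective in all degrees, and that the stable range doubles when $1+q$
is invertible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Homological stability}

Nakaoka~\cite{Nakaoka} proved that the homology of the symmetric group
$\Sym_n$ in a fixed degree is independent of $n$ once $n$ is large. The
homology of a group $G$ with coefficients in $R$ is $\Tor^{RG}_\ast(R,R)$, so
one can look for the same behaviour in any sequence of augmented algebras.
Hepworth~\cite{Hepworth} established it for the Iwahori-Hecke algebras, and
our aim is to give a simpler proof of his theorem.

\subsection{Iwahori-Hecke algebras}

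Fix a commutative ring $R$ and a unit $q\in R^\times$. The
\emph{Iwahori-Hecke algebra} $\HH_n$ is generated over $R$ by
$T_1,\ldots,T_{n-1}$, subject to
\[
  T_rT_s=T_sT_r\ \ (|r-s|>1),\qquad
  T_rT_{r+1}T_r=T_{r+1}T_rT_{r+1},\qquad
  T_r^2=(q-1)T_r+q.
\]
In particular $\HH_0=\HH_1=R$, and $q=1$ gives the group algebra $R\Sym_n$.
We write $\one$ and $\varepsilon$ for the rank one modules on which every
$T_r$ acts by $q$ and by $-1$ respectively. The \emph{stabilisation maps} are
those induced by $\iota\colon\HH_{n-1}\to\HH_n$, $T_r\mapsto T_r$.

\subsection{Homological stability for Iwahori-Hecke algebras}

The result to be proved is the following.

\begin{theorem}[{Hepworth~\cite[Theorem~1.1]{Hepworth}}]\label{theorem-main}
Let $n\geqslant 1$. For $d\leqslant\frac{n-1}{2}$, both stabilisation maps
\[
  \Tor^{\HH_{n-1}}_d(\one,\one)\longrightarrow\Tor^{\HH_n}_d(\one,\one),
  \qquad
  \Ext_{\HH_n}^d(\one,\one)\longrightarrow\Ext_{\HH_{n-1}}^d(\one,\one)
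\]
are isomorphisms.
\end{theorem}

The same argument yields two statements that are not in~\cite{Hepworth}.

\begin{theorem}\label{theorem-extra}
Let $n\geqslant 1$.
\begin{enumerate}
\item In every degree, the stabilisation map on $\Tor$ is split injective and
the one on $\Ext$ is split surjective.
\item If $1+q\in R^\times$, then both maps are isomorphisms for
$d\leqslant n-1$.
\end{enumerate}
\end{theorem}

\subsection{Comparison with earlier work}

The proof in~\cite{Hepworth} is the only one we know of for general $R$ and
$q$. It builds an Iwahori-Hecke version of the complex of injective words and
shows that it is highly acyclic, by filtering it and identifying the
filtration quotients through double cosets and the Mackey decomposition. A
spectral sequence argument then gives stability. Moselle~\cite{Moselle}
adapted this method to type $B$. For $q=1$ there are short proofs of the
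acyclicity, such as those of Kerz~\cite{Kerz} and Gan~\cite{Gan}, but for
general $q$ it accounts for most of the work in~\cite{Hepworth}. Our proof
removes that step, and uses no result of~\cite{Hepworth}.

For $q=1$, Theorem~\ref{theorem-extra} is classical. For $R=\mathbb{C}$ and
$q$ a root of unity, the cohomology of $\HH_n$ was computed by Benson, Erdmann
and Mikaelian~\cite{BEM}, and this led Hepworth to suggest a range of slope
$1$ in characteristic $0$. Jansen and Miller~\cite{JansenMiller} announce work
of Miller and Sroka proving slope $1$ stability for certain Iwahori-Hecke
algebras by means of $E_2$-algebras. We have not seen that work, and claim no
priority for Theorem~\ref{theorem-extra}(2).

\subsection{Method of proof}

We treat injectivity and surjectivity separately. Both arguments use modules
spanned by words in two letters, and both adapt known ideas.
\begin{itemize}
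\item Injectivity comes from the transfer argument of
Nakaoka and Dold~\cite{Nakaoka,Dold}, with powers of $q$ inserted.
Randal-Williams~\cite[section~7]{RW} uses that argument for the same purpose
for configuration spaces, and Nagpal, Sam and Snowden~\cite{NSS} give a
$q$-analogue for finite general linear groups.
\item Surjectivity comes from an exact sequence that for $q=1$ is the
augmented chain complex of an $(n-1)$-simplex. The stabiliser of a face is
then $\Sym_{n-j}\times\Sym_j$, with the second factor acting on orientations
by the sign. We never have to compute the homology of that factor, because we
only need certain relative homology groups to vanish. This follows the pattern
of Quillen's argument for general linear groups, as presented by Sprehn and
Wahl~\cite{SprehnWahl}, with $\varepsilon$ in the role of the Steinberg
module. The idea that vanishing coinvariants give slope $1$ has the same
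source. We use stabilisation on the left and on the right together, as does
Ma~\cite{Ma} for Hurwitz spaces.
\end{itemize}
The modules are also known. They are the permutation modules of Dipper and
James~\cite{DipperJames} and their signed versions, and our differential is,
up to normalisation, the action of an odd generator of quantum
$\mathfrak{gl}(1|1)$ on tensor space (see~\cite{Mitsuhashi}). We prove the
properties that we need.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{section-background} lists the standard facts that we assume.
\item Section~\ref{section-words} introduces the modules of words.
\item Section~\ref{section-transfer} proves split injectivity.
\item Section~\ref{section-simplex} constructs the exact sequence.
\item Section~\ref{section-proof} proves Theorems~\ref{theorem-main}
and~\ref{theorem-extra}.
\end{itemize}

\section{Background}\label{section-background}

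Here we collect the textbook material on which the proof relies. Unadorned
tensor products are over $R$, and $\simeq$ between chain maps means chain
homotopy.

\subsection{Iwahori-Hecke algebras}

See \cite[section~2.1 and Theorem~4.4.6]{GeckPfeiffer} for the following. Let
$s_r=(r\ \,r+1)$, and let $\ell(x)$ be the number of inversions of
$x\in\Sym_n$. The algebra $\HH_n$ has an $R$-basis $\{T_x\mid x\in\Sym_n\}$
with $T_{s_r}=T_r$, and $T_xT_y=T_{xy}$ whenever $\ell(xy)=\ell(x)+\ell(y)$.

Let $i+j=n$. We embed $\HH_i\otimes\HH_j$ in $\HH_n$ by
$T_r\otimes1\mapsto T_r$ and $1\otimes T_r\mapsto T_{i+r}$. A \emph{shuffle}
is a permutation that is increasing on $\{1,\ldots,i\}$ and on
$\{i+1,\ldots,n\}$. Every permutation is uniquely a product $xy$ with $x$ a
shuffle and $y\in\Sym_i\times\Sym_j$, and lengths add in this product. Hence
$\HH_n$ is a free right $\HH_i\otimes\HH_j$-module on the $T_x$ with $x$ a
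shuffle.

\subsection{Bar complexes}

Let $A$ be an augmented $R$-algebra that is free over $R$, with trivial module
$\one$. Let $P(A)$ be the bar resolution of $\one$ by free right $A$-modules.
For a left module $M$ put
\[
  B(A;M)=P(A)\otimes_AM,\qquad\text{so that}\qquad
  B(A;M)_d=A^{\otimes d}\otimes M.
\]
This complex computes $\Tor^A_\ast(\one,M)$. Given a map of augmented algebras
$\phi\colon A\to A'$, call $f\colon M\to M'$ \emph{$\phi$-linear} if
$f(xm)=\phi(x)f(m)$, and similarly for right modules. Such a pair $(\phi,f)$
induces a chain map $B(A;M)\to B(A';M')$, functorially.

We write $\BB_n=B(\HH_n;\one)$, and $\sigma\colon\BB_{n-1}\to\BB_n$ for the
map induced by $\iota$. The dual complex $\BB_n^\vee=\Hom_R(\BB_n,R)$ computes
$\Ext^\ast_{\HH_n}(\one,\one)$, and the stabilisation maps are induced by
$\sigma$ and its dual. We use three general facts.
\begin{itemize}
\item[(A)] \emph{Shapiro's lemma.} If $A\subseteq A'$ and $A'$ is a free right
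$A$-module, then $m\mapsto1\otimes m$ induces a homotopy equivalence
$B(A;M)\to B(A';A'\otimes_AM)$. This holds because $P(A)$ and $P(A')$ are both
free resolutions over $A$.
\item[(B)] \emph{The Eilenberg-Zilber theorem}~\cite[VIII.8]{MacLane}, applied
to the simplicial modules underlying the bar complexes. There is a natural
homotopy equivalence
\[
  B(A;M)\otimes B(A';M')\longrightarrow B(A\otimes A';M\otimes M').
\]
\item[(C)] A non-negatively graded complex of projective $R$-modules with no
homology in degrees $<c$ is homotopy equivalent to one that is zero in degrees
$<c$. Indeed, surjections onto projectives split, so contractible summands can
be removed from the bottom one at a time.
\end{itemize}

\section{Modules of words}\label{section-words}

In this section we describe two families of induced modules, and the maps
between their bar complexes given by adding a letter.

\begin{definition}[The modules $M_{i,j}$ and $K_{i,j}$]
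For $i,j\geqslant0$ and $n=i+j$, let
\[
  M_{i,j}=\HH_n\otimes_{\HH_i\otimes\HH_j}(\one\otimes\one),
  \qquad
  K_{i,j}=\HH_n\otimes_{\HH_i\otimes\HH_j}(\one\otimes\varepsilon).
\]
Each has an $R$-basis consisting of the $T_x\otimes1$ with $x$ a shuffle. We
denote $T_x\otimes1$ by the word of length $n$ that has the letter $a$ in
places $x(1),\ldots,x(i)$ and the letter $b$ elsewhere. Thus the generator
$1\otimes1$ is $a^ib^j$, and $M_{n,0}=K_{n,0}=\one$. For $i=-1$ we take both
modules to be zero.
\end{definition}

\begin{lemma}\label{lemma-action}
The generator $T_r$ acts on a word through its letters in places $r$ and
$r+1$, by the rules
\[
  aa\mapsto q\,aa,\qquad
  ab\mapsto ba,\qquad
  ba\mapsto q\,ab+(q-1)\,ba,\qquad
  bb\mapsto
  \begin{cases}q\,bb&\text{in }M_{i,j},\\-bb&\text{in }K_{i,j}.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $x$ be the shuffle of the word. In the case $ab$, the word with these two
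letters exchanged has shuffle $s_rx$, of length $\ell(x)+1$, and
$T_rT_x=T_{s_rx}$. The case $ba$ follows from this and the quadratic relation.
If the letters agree, then $x(m)=r$ and $x(m+1)=r+1$ for some $m$, where $m<i$
in the case $aa$ and $m>i$ in the case $bb$. Then $s_rx=xs_m$ has length
$\ell(x)+1$, so $T_rT_x=T_xT_m$, and $T_m$ passes through the tensor product
to give the stated scalar.
\end{proof}

Let $\iota'\colon\HH_{n-1}\to\HH_n$ be the embedding $T_r\mapsto T_{r+1}$, and
let $\sigma'\colon\BB_{n-1}\to\BB_n$ be the induced map. Abbreviate
$B(\HH_{i+j};M_{i,j})$ to $B(M_{i,j})$, and likewise for $K_{i,j}$.

\begin{definition}[Adding a letter]
By Lemma~\ref{lemma-action}, in either family of modules the maps
$w\mapsto wa$ and $w\mapsto wb$ are $\iota$-linear, while $w\mapsto aw$ is
$\iota'$-linear. We denote the induced maps of bar complexes by $\rho_a$,
$\rho_b$ and $\lambda$ respectively. When $j=0$ we have $\rho_a=\sigma$ and
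$\lambda=\sigma'$.
\end{definition}

Fact (A) gives homotopy equivalences
\begin{equation}\label{equation-shapiro}
  B(\HH_i\otimes\HH_j;\one\otimes\one)\longrightarrow B(M_{i,j}),
  \qquad
  B(\HH_i\otimes\HH_j;\one\otimes\varepsilon)\longrightarrow B(K_{i,j}).
\end{equation}

\begin{lemma}\label{lemma-letters}
\leavevmode
\begin{enumerate}
\item The maps~\eqref{equation-shapiro} intertwine the map induced by
$\id\otimes\iota$ with $\rho_b$, and the map induced by $\iota'\otimes\id$
with $\lambda$.
\item For $i\geqslant1$ we have $\rho_a\simeq q^j\lambda$ as maps
$B(M_{i-1,j})\to B(M_{i,j})$. In particular $\sigma\simeq\sigma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The embedding $\iota$ restricts to $\id\otimes\iota$ on
$\HH_i\otimes\HH_{j-1}$, and $\iota'$ restricts to $\iota'\otimes\id$ on
$\HH_{i-1}\otimes\HH_j$. The maps $w\mapsto wb$ and $w\mapsto aw$ each send
generator to generator.

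(2) Put $n=i+j$ and $u=T_{n-1}\cdots T_1$. The braid relations give
$T_ru=uT_{r+1}$ for $r\leqslant n-2$, so $\iota(x)u=u\iota'(x)$ for all
$x\in\HH_{n-1}$. Hence the two chain maps
\[
  P(\HH_{n-1})\longrightarrow P(\HH_n),\qquad
  p\mapsto\iota(p)u\quad\text{and}\quad p\mapsto q^{n-1}\iota'(p),
\]
are $\iota'$-linear. Both lift multiplication by $q^{n-1}$ on $\one$, so by
the comparison theorem for resolutions there is an $\iota'$-linear homotopy
between them. Tensor this homotopy with $w\mapsto aw$. By
Lemma~\ref{lemma-action} we have $u\cdot aw=q^{i-1}wa$ for $w\in M_{i-1,j}$,
so the result is a homotopy $q^{i-1}\rho_a\simeq q^{n-1}\lambda$.
\end{proof}

\section{The transfer and split injectivity}\label{section-transfer}

We now run the argument of Nakaoka and Dold, using the modules $M_{i,j}$.

\begin{definition}[The transfer $\tau_{i,j}$]
Let $z_{i,j}\in M_{i,j}$ be the sum of all the words. The rules of
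Lemma~\ref{lemma-action} multiply each of $aa$, $ab+ba$ and $bb$ by $q$, so
$1\mapsto z_{i,j}$ is a module map $\one\to M_{i,j}$. It induces
$\zeta_{i,j}\colon\BB_{i+j}\to B(M_{i,j})$. Let
$\pi_{i,j}\colon B(M_{i,j})\to\BB_i$ be a homotopy inverse
of~\eqref{equation-shapiro}, followed by the map induced by the projection
$\HH_i\otimes\HH_j\to\HH_i$ that applies the augmentation to $\HH_j$. Define
\[
  \tau_{i,j}=\pi_{i,j}\zeta_{i,j}\colon\BB_{i+j}\longrightarrow\BB_i.
\]
Note that $\tau_{i,0}\simeq\id$.
\end{definition}

\begin{proposition}\label{proposition-split}
For $n\geqslant1$, the map $\sigma\colon\BB_{n-1}\to\BB_n$ has a left homotopy
inverse.
\end{proposition}

\begin{proof}
Let $i+j=n$ with $j\geqslant1$. Terms with index $i-1$ are to be omitted when
$i=0$. Sorting words by their last letter gives
$z_{i,j}=z_{i,j-1}b+z_{i-1,j}a$, so by Lemma~\ref{lemma-letters}(2),
\[
  \zeta_{i,j}\sigma
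  =\rho_b\zeta_{i,j-1}+\rho_a\zeta_{i-1,j}
  \simeq\rho_b\zeta_{i,j-1}+q^j\lambda\zeta_{i-1,j}.
\]
Lemma~\ref{lemma-letters}(1) gives $\pi_{i,j}\rho_b\simeq\pi_{i,j-1}$ and
$\pi_{i,j}\lambda\simeq\sigma'\pi_{i-1,j}$. Therefore
\begin{equation}\label{equation-pascal}
  \tau_{i,j}\sigma\simeq\tau_{i,j-1}+q^j\sigma'\tau_{i-1,j}.
\end{equation}
Define $g_i\colon\BB_n\to\BB_i$ for $0\leqslant i\leqslant n-1$ by
$g_0=\tau_{0,n}$ and $g_i=\tau_{i,n-i}-q^{n-i}\sigma'g_{i-1}$.
By~\eqref{equation-pascal} and induction on $i$ we have
$g_i\sigma\simeq\tau_{i,n-1-i}$. In particular $g_{n-1}\sigma\simeq\id$.
\end{proof}

\section{The chain complex of a simplex}\label{section-simplex}

Next we assemble the modules $K_{i,j}$ into an exact sequence. When $q=1$, a
word stands for the face of a simplex whose vertices are the positions of the
letter $b$.

\begin{definition}[The differential $\partial$]
Let $V=Ra\oplus Rb$, and use words to identify $\bigoplus_{i+j=n}K_{i,j}$ with
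$V^{\otimes n}$. Define endomorphisms $e$, $f$ and $k$ of $V$ by
\[
  e(a)=0,\ \ e(b)=a;\qquad f(a)=b,\ \ f(b)=0;\qquad k(a)=qa,\ \ k(b)=-qb.
\]
Define $\partial\colon K_{i,j}\to K_{i+1,j-1}$ by
\[
  \partial=\sum_{r=1}^n\partial_r,\qquad
  \partial_r=1^{\otimes(r-1)}\otimes e\otimes k^{\otimes(n-r)}.
\]
Since $e(a)=0$, we have $\partial(aw)=a\,\partial(w)$ and
$\partial(a^{n-1}b)=a^n$.
\end{definition}

\begin{proposition}\label{proposition-exact}
For $n\geqslant1$, the following is an exact sequence of $\HH_n$-modules:
\[
  0\longrightarrow K_{0,n}\xrightarrow{\ \partial\ }K_{1,n-1}
  \xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }K_{n,0}
  \longrightarrow0.
\]
\end{proposition}

\begin{proof}
Let $T$ be the endomorphism of $V\otimes V$ given by
Lemma~\ref{lemma-action}. To see that $\partial$ is $\HH_n$-linear, it is
enough to check that $T$ commutes with $k\otimes k$ and with
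$e\otimes k+1\otimes e$. The first is a scalar on each of the $T$-invariant
summands $R\,aa$, $R\,ab\oplus R\,ba$ and $R\,bb$. The second is
\[
  aa\mapsto0,\qquad ab\mapsto aa,\qquad ba\mapsto q\,aa,\qquad
  bb\mapsto ba-q\,ab,
\]
and its composite with $T$, in either order, sends these four words to $0$,
$q\,aa$, $q^2aa$ and $q\,ab-ba$.

Since $e^2=0$ and $ek=-ke$, the $\partial_r$ square to zero and anticommute,
so $\partial^2=0$. Finally, let $h=1^{\otimes(n-1)}\otimes f$. Since $fk=-kf$,
it anticommutes with $\partial_r$ for $r<n$. As $ef+fe=1$, it follows that
$\partial h+h\partial=\id$.
\end{proof}

\section{Proof of Theorems~\ref{theorem-main} and~\ref{theorem-extra}}
\label{section-proof}

For $n\geqslant1$ let $Q_n$ be the mapping cone of
$\sigma'\colon\BB_{n-1}\to\BB_n$, and let $Q_0=\BB_0$, the cone of
$0\to\BB_0$. These are non-negatively graded complexes of free $R$-modules,
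and $Q_1$ is acyclic because $\HH_0=\HH_1$. Since $\sigma'\simeq\sigma$,
Proposition~\ref{proposition-split} breaks the long exact sequences of the
cone into split short exact sequences
\begin{equation}\label{equation-short}
\begin{gathered}
  0\longrightarrow H_d(\BB_{n-1})\xrightarrow{\ \sigma_\ast\ }H_d(\BB_n)
  \longrightarrow H_d(Q_n)\longrightarrow0,\\
  0\longrightarrow H^d(Q_n^\vee)\longrightarrow H^d(\BB_n^\vee)
  \xrightarrow{\ \sigma^\ast\ }H^d(\BB_{n-1}^\vee)\longrightarrow0
\end{gathered}
\end{equation}
for $n\geqslant 1$. So it remains to prove that $Q_n$ has no homology in low
degrees. The next lemma is the inductive step.

\begin{lemma}\label{lemma-step}
Let $n\geqslant2$, and suppose that
\[
  H_{d-j+1}\big(Q_{n-j}\otimes B(\HH_j;\varepsilon)\big)=0
  \qquad\text{for }2\leqslant j\leqslant n.
\]
Then $H_d(Q_n)=0$.
\end{lemma}

\begin{proof}
For $0\leqslant j\leqslant n$ let $X_j$ be the cone of
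$\lambda\colon B(K_{n-j-1,j})\to B(K_{n-j,j})$, so that $X_0=Q_n$. The
identity $\partial(aw)=a\,\partial(w)$ shows that $\partial$ commutes with
$\lambda$. Applying Proposition~\ref{proposition-exact} for $n$ and for
$n-1$, we obtain an exact sequence of chain complexes
\[
  0\longrightarrow X_n\xrightarrow{\ \partial\ }\cdots
  \xrightarrow{\ \partial\ }X_1\xrightarrow{\ \partial\ }X_0\longrightarrow0.
\]
We claim that $\partial_\ast\colon H_{d-j+1}(X_j)\to H_{d-j+1}(\partial X_j)$
is zero for $1\leqslant j\leqslant n$.

\emph{Case 1:} $j\geqslant2$. Fact (B) and Lemma~\ref{lemma-letters}(1) give a
quasi-isomorphism $Q_{n-j}\otimes B(\HH_j;\varepsilon)\to X_j$. So
$H_{d-j+1}(X_j)=0$ by hypothesis.

\emph{Case 2:} $j=1$. Since $\HH_1=R$, the
equivalence~\eqref{equation-shapiro} for $K_{i,1}$ is the map
$\rho_b\colon\BB_i\to B(K_{i,1})$. Taking $i=n-2$ and $i=n-1$ and passing to
cones gives a quasi-isomorphism $Q_{n-1}\to X_1$.
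By~\eqref{equation-short}, the map $H_d(\BB_{n-1})\to H_d(Q_{n-1})$ is onto.
So every class in $H_d(X_1)$ is represented by $\rho_b(c)$ for some cycle $c$
of $\BB_{n-1}$. Since $\partial(a^{n-1}b)=a^n$, we have
$\partial\rho_b(c)=\sigma(c)$. This cycle is homologous to $\sigma'(c)$, and
is therefore a boundary in the cone $Q_n=\partial X_1$.

This proves the claim. Put $X_{n+1}=0$. The claim says that the connecting
maps of the short exact sequences
$0\to\partial X_{j+1}\to X_j\to\partial X_j\to0$ form a chain of injections
\[
  H_d(Q_n)=H_d(\partial X_1)\hookrightarrow H_{d-1}(\partial X_2)
  \hookrightarrow\cdots\hookrightarrow H_{d-n}(\partial X_{n+1})=0.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-main}]
We show by induction on $n$ that $H_d(Q_n)=0$ for $d<n/2$. This is clear for
$n=0$ and $n=1$. Let $n\geqslant2$, $d<n/2$ and $2\leqslant j\leqslant n$. By
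induction and fact (C), $Q_{n-j}$ is homotopy equivalent to a complex that is
zero in degrees below $(n-j)/2$. The same then holds for
$Q_{n-j}\otimes B(\HH_j;\varepsilon)$. Since
\[
  d-j+1<\frac n2-j+1\leqslant\frac{n-j}{2},
\]
Lemma~\ref{lemma-step} applies and gives $H_d(Q_n)=0$.

By fact (C) again, $H^d(Q_n^\vee)=0$ for $d<n/2$. For integers, $d<n/2$ is
equivalent to $d\leqslant\frac{n-1}{2}$, so both parts of the theorem follow
from~\eqref{equation-short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-extra}]
Part (1) follows from Proposition~\ref{proposition-split}. For part (2) we
show by the same induction that $H_d(Q_n)=0$ for $d<n$. For $j\geqslant2$ we
now have
\[
  H_0(B(\HH_j;\varepsilon))=\one\otimes_{\HH_j}\varepsilon=R/(1+q)=0.
\]
Applying fact (C) to both factors, we find that
$Q_{n-j}\otimes B(\HH_j;\varepsilon)$ has no homology below degree $n-j+1$.
So Lemma~\ref{lemma-step} applies whenever $d<n$, and we conclude as before.
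\end{proof}

\end{document}
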